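\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Progressions in $SL(2,\R)$]
{Progressions in $SL(2,\R)$ without Szemer\'edi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary means, $SL(2,\R)$, Szemer\'edi, joinings}

\begin{abstract}
Furstenberg and Glasner showed that every $\ep$-neighborhood of a subset
of $SL(2,\R)$ charged by a stationary mean contains long geometric
progressions with arbitrarily large ratio. Their proof rests on a
structure theorem, on the Poisson boundary, and on Szemer\'edi's theorem.
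We give a short proof which needs none of the three; its main tool is the
mean ergodic theorem. The hypothesis that the mean is rotation invariant
turns out to be superfluous.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A set of integers of positive upper density contains arithmetic
progressions of every length \cite{Sz}, and since \cite{F77} this fact
has been understood as a recurrence property of measure preserving
systems. A non-amenable group carries no invariant mean with which to
measure density, but it does carry means which are stationary for a
given random walk. The principal application of the theory of stationary
systems developed by Furstenberg and Glasner in \cite{FG} is a
Szemer\'edi type theorem for such means on $SL(2,\R)$. This is theorem
6.1 there, and theorem \ref{main} below.

Their proof attaches a stationary system to the given set. By their
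structure theorem this system is a factor of a measure preserving
extension of a proximal system. Boundary theory reduces the latter to
the projective line, where a density point yields recurrence, and
Szemer\'edi's theorem lifts the recurrence to the extension. Their later
paper \cite{FG2}, which treats multiple recurrence for more general
groups, again uses both the structure theorem and Szemer\'edi's theorem.

Our purpose is to show that the theorem is much more elementary than
this suggests. Both steps of the proof come from the relation
\begin{equation}\tag{$*$}\label{rel}
N_tD_s=D_sN_{st},\qquad
N_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
D_s=\begin{pmatrix}s^{-1/2}&0\\0&s^{1/2}\end{pmatrix}.
\end{equation}
With $s\to0$ it turns a stationary measure into a measure invariant
under a unipotent flow. With $s=q$ slightly larger than $1$ it shows that
$N_t$ carries the short progression $g,D_qg,\dots,D_q^kg$ to a
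progression which has a large ratio and lies close to
$$
N_tg,\ N_{qt}g,\ \dots,\ N_{q^kt}g .
$$
So we need recurrence of the flow only at the times $t,qt,\dots,q^kt$,
for a $q$ near $1$ of our own choosing. Unlike recurrence at the times
$0,t,\dots,kt$, this is easy: outside a countable set of $q$, every
ergodic flow behaves at these times as though it were weakly mixing.

This reduction is the contribution of the present note. The tools are
known, and we include their proofs so that the whole argument is in view.
Lemma \ref{corr} is a form of \cite[lemma 6.2]{FG}. Proposition
\ref{inv} is a weak form of Furstenberg's description of stationary
measures in terms of measures invariant under a minimal parabolic
subgroup \cite{F63}; we obtain it by a computation in the manner of
Mautner \cite{M}. Lemma \ref{generic} is an instance of a theorem of Pugh
and Shub \cite{PS}. The induction in proposition \ref{geom} is the one
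in Ryzhikov's joining proof of multiple recurrence for weakly mixing
systems (see \cite[section 3]{R} and \cite[theorem 2.4]{dlR}). For more
general results of the same kind see Berend and Bergelson \cite{BB} and
Austin \cite[theorem 1.3]{A}. The idea of seeking the ratio among the
conjugates of a fixed element appears in \cite{FG2}.

\section{The theorem and a correspondence principle}

{\bf Definitions:} Let $G=SL(2,\R)$ and $K=SO(2)$. We fix a right
invariant metric $d$ which induces the topology of $G$ (see remark
\ref{metric}), and put $L_\ep=\{g:d(g,L)<\ep\}$ for $L\subset G$.
Throughout, $m$ is an {\bf admissible} probability measure on $G$: some
convolution power of $m$ is absolutely continuous with respect to Haar
measure, and $\supp m$ lies in no proper closed subgroup.

A {\bf $G$-space} is a compact metric space with a jointly continuous
action of $G$. A probability measure $\mu$ on it is {\bf stationary} if
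$m*\mu=\mu$. Functions are real valued, and $\mu(f)=\int f\,d\mu$.

Let $LUC(G)$ be the algebra of bounded functions $F$ on $G$ such that
$\sup_g|F(vg)-F(g)|\to0$ as $v\to e$. A {\bf mean} is a positive linear
functional $\rho$ on $LUC(G)$ with $\rho(1)=1$. It is {\bf stationary} if
$\rho(F)=\int\rho(F_b)\,dm(b)$ for all $F$, where $F_b(g)=F(bg)$. As in
\cite{FG}, we regard $\rho$ as a measure on the Gelfand space of $LUC(G)$
and let $\rho(L)$ be the measure of the closure of $L$. We use only the
immediate consequence that $\rho(F)\ge\rho(L)$ whenever $F\in LUC(G)$ is
nonnegative and equal to $1$ on $L$.

\begin{thm}\label{main}
Let $\rho$ be a stationary mean on $G$ and let $L\subset G$ satisfy
$\rho(L)>0$. Given $\ep>0$, $k\ge1$ and a compact set $Q\subset G$, one
can find $a_0,h\in G\setminus Q$ with
$$
a_0,\ ha_0,\ \dots,\ h^ka_0\in L_\ep .
$$
\end{thm}

In \cite{FG} the mean is assumed in addition to be $K$-invariant.

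\begin{lem}[A correspondence principle]\label{corr}
For $\rho$, $L$ and $\ep$ as in the theorem there are a $G$-space $X$, a
point $x_0\in X$ with dense orbit, a stationary measure $\mu$ on $X$ and
a continuous function $f:X\to[0,1]$, such that $\mu(f)\ge\rho(L)$ and
$$
L_\ep=\{g\in G: f(gx_0)>0\}.
$$
\end{lem}

\begin{proof}
The $\ep^{-1}$-Lipschitz functions $x:G\to[0,1]$ form a compact
metrizable space under pointwise convergence. As $d$ is right invariant,
$G$ acts on this space by $(gx)(b)=x(bg)$, and the Lipschitz bound makes
the action jointly continuous. Let $X$ be the orbit closure of the
function
$$
x_0(g)=\max\{0,\,1-d(g,L)/\ep\},
$$
and let $f(x)=x(e)$, so that $f(gx_0)=x_0(g)$.

For $\phi\in C(X)$ the function $\hat\phi(g)=\phi(gx_0)$ belongs to
$LUC(G)$, by the compactness of $X$. Define $\mu(\phi)=\rho(\hat\phi)$.
This probability measure is stationary because
$\widehat{\phi\circ b}=\hat\phi_b$, and $\mu(f)=\rho(x_0)\ge\rho(L)$.
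\end{proof}

\section{From stationary measures to invariant measures}

\begin{prop}\label{inv}
Let $\mu$ be a stationary measure on a $G$-space $X$ and let
$f\in C(X)$. There are $r\in K$ and a probability measure $\la$ on $X$,
invariant and ergodic under the flow $u_t=rN_tr^{-1}$, with
$\la(f)\ge\mu(f)$.
\end{prop}

\begin{proof}
The continuous function $F(g)=(g\mu)(f)$ satisfies
$F(g)=\int F(gb)\,dm(b)$. We claim that the closed set
$\{g:F(g)\ge F(e)\}$ is not compact. Otherwise $F$ attains its maximum,
and the set $M$ where it does so is compact. The mean value equation
gives $Mb\subset M$ for $b\in\supp m$. Now $\{b:Mb\subset M\}$ is a
closed subsemigroup of $G$ contained in $M^{-1}M$, and a compact
subsemigroup of a topological group is a subgroup. Thus $\supp m$ lies in
a compact subgroup, contrary to admissibility.

We may therefore choose $g_n\to\infty$ with $(g_n\mu)(f)\ge\mu(f)$. By
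the singular value decomposition $g_n=r_nD_{s_n}r_n'$, with
$r_n,r_n'\in K$ and $s_n\to0$. Pass to a subsequence along which
$r_n\to r$ and $g_n\mu\to\nu$ in the weak$^*$ topology. Then
$\nu(f)\ge\mu(f)$. For fixed $t$, the relation \eqref{rel} gives
$$
(r_nN_tr_n^{-1})\,g_n=g_nv_n,\qquad\text{where}\quad
v_n=(r_n')^{-1}N_{s_nt}\,r_n'\to e .
$$
Let $m^{*p}$ be absolutely continuous. Since $\mu=m^{*p}*\mu$, and since
translation is continuous in $L^1(G)$, we have in the total variation
norm
$$
\|(r_nN_tr_n^{-1})g_n\mu-g_n\mu\|=\|v_n\mu-\mu\|
\le\|v_nm^{*p}-m^{*p}\|\to0 .
$$
In the limit, by joint continuity, $u_t\nu=\nu$.

Finally, on the compact convex set of $\{u_t\}$-invariant probability
measures, integration of $f$ attains its maximum at an extreme point
$\la$. This measure is ergodic and $\la(f)\ge\nu(f)\ge\mu(f)$.
\end{proof}

\section{Recurrence at the times $t,qt,\dots,q^kt$}\label{sec-flow}

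In this section $\{u_t\}_{t\in\R}$ is any continuous flow on a compact
metric space $X$, and $\la$ is an ergodic invariant probability measure.
We write $\la^n$ for the product measure on $X^n$.

\begin{lem}\label{generic}
Let $n\ge1$. For all but countably many $q>1$ the flow
$$
R^{n,q}_t=u_{(1-q^n)t}\times u_{(q-q^n)t}\times\cdots\times
u_{(q^{n-1}-q^n)t}
$$
is ergodic on $(X^n,\la^n)$.
\end{lem}

\begin{proof}
The coordinatewise action of $\R^n$ on $(X^n,\la^n)$ is ergodic, as one
sees by applying the mean ergodic theorem in each coordinate. The flow
$R^{n,q}$ is its restriction to the direction
$\beta(q)=(q^j-q^n)_{0\le j<n}$. If $q_1,\dots,q_n>1$ are distinct then
the vectors $\beta(q_i)$ span $\R^n$. Indeed, if $c$ is orthogonal to
them all, the polynomial $\sum_{j<n}c_j(z^j-z^n)$ has degree at most $n$
and vanishes at $1,q_1,\dots,q_n$, whence $c=0$.

Let $H\subset L^2(\la^n)$ be the space of functions of integral zero, and
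$P_q$ the orthogonal projection of $H$ onto the $R^{n,q}$-invariant
vectors. These projections commute, being limits of averages of commuting
operators. By the previous paragraph $P_{q_1}\cdots P_{q_n}=0$ for
distinct $q_1,\dots,q_n$. Given a finite set $E\subset(1,\infty)$, split
$H$ into the joint eigenspaces of the $P_q$, $q\in E$. On each of these
fewer than $n$ of the projections are the identity and the others vanish.
Hence
$$
\sum_{q\in E}\|P_q\psi\|^2\le(n-1)\|\psi\|^2\qquad(\psi\in H).
$$
So for each $\psi$ only countably many $q$ have $P_q\psi\ne0$. Letting
$\psi$ run through a countable dense subset of $H$, we get $P_q=0$ for
all but countably many $q$.
\end{proof}

\begin{prop}\label{geom}
Let $k\ge1$. For all but countably many $q>1$ we have, for all
$f_0,\dots,f_k\in C(X)$,
$$
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_X
\prod_{j=0}^kf_j(u_{q^jt}x)\,d\la(x)\,dt=\prod_{j=0}^k\la(f_j).
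$$
\end{prop}

\begin{proof}
Take any $q$ for which $R^{1,q},\dots,R^{k,q}$ are ergodic. Let $\Delta$
be the copy of $\la$ on the diagonal of $X^{k+1}$, let
$S_t=u_t\times u_{qt}\times\cdots\times u_{q^kt}$, and let $J$ be a
weak$^*$ limit point of $\frac1T\int_0^TS_t\Delta\,dt$ as $T\to\infty$.
It suffices to show that $J=\la^{k+1}$. Every one-coordinate marginal of
$J$ is $\la$, and $J$ is invariant under both $S_t$ and
$V_t=u_t\times\cdots\times u_t$.

Let $J_n$ be the marginal of $J$ on the coordinates $0,\dots,n-1$. Then
$J_1=\la$. Suppose that $J_n=\la^n$ for some $n\le k$. On the coordinates
$0,\dots,n$ the map $S_tV_{-q^nt}$ acts as $R_t^{n,q}\times\id$, so the
latter preserves $J_{n+1}$. For $\psi\in C(X^n)$ and $\phi\in C(X)$ it
follows that
$$
\int\psi\otimes\phi\,dJ_{n+1}
=\int\Bigl(\frac1T\int_0^T\psi\circ R_t^{n,q}\,dt\Bigr)
\otimes\phi\,dJ_{n+1}.
$$
By the mean ergodic theorem the inner average tends to the constant
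$\la^n(\psi)$ in $L^2(\la^n)=L^2(J_n)$. The left side is therefore
$\la^n(\psi)\la(\phi)$; that is, $J_{n+1}=\la^{n+1}$.
\end{proof}

\section{The Szemer\'edi type theorem}

\begin{proof}[Proof of theorem \ref{main}]
Take $X,x_0,\mu,f$ from lemma \ref{corr}, and then $r$, $u_t$ and $\la$
from proposition \ref{inv}. Thus $\la(f)\ge\rho(L)>0$. For $q>1$ put
$w=rD_qr^{-1}$. If $q$ is close to $1$ then $\la(f\circ w^j)>0$ for
$j=0,\dots,k$. Fix such a $q$ for which the conclusion of proposition
\ref{geom} holds.

By \eqref{rel} we have $u_tw^j=w^ju_{q^jt}$. Proposition \ref{geom},
applied to $f_j=f\circ w^j$, therefore gives arbitrarily large $t$ with
\begin{equation}\label{pos}
\int_X\prod_{j=0}^kf(u_tw^jx)\,d\la(x)>0 .
\end{equation}
Choose one so large that
$$
h=u_twu_{-t}=wu_{(q-1)t}\notin Q .
$$
Since $u_tw^jx=h^ju_tx$ and $u_t\la=\la$, the inequality \eqref{pos}
says that the open set
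$$
U=\{y\in X: f(h^jy)>0\ \text{ for } j=0,\dots,k\}
$$
has $\la(U)>0$.

By Poincar\'e recurrence the open set $U\cap u_{-l}U$ is nonempty for
arbitrarily large $l$. Take such an $l$ with $u_l\notin QQ^{-1}$, and
then $g\in G$ with $gx_0\in U\cap u_{-l}U$. The elements $g$ and $u_lg$
cannot both belong to $Q$; let $a_0$ be one which does not. Then
$a_0x_0\in U$, and by lemma \ref{corr} this means that $h^ja_0\in L_\ep$
for $j=0,\dots,k$.
\end{proof}

\begin{rmk}
Our ratio $h$ is hyperbolic, with trace as close to $2$ as we please.
The proof in \cite{FG} produces a parabolic ratio, although this is not
part of the statement. To obtain one here, at the price of using
Szemer\'edi's theorem after all, discard section \ref{sec-flow} and apply
Furstenberg's multiple recurrence theorem \cite{F77} to $(X,\la,u_1)$.
For $A=\{f>0\}$ it gives arbitrarily large integers $n$ with
$\la(\bigcap_{j=0}^ku_{-jn}A)>0$, and the last paragraph of the proof
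applies with $h=u_n$.
\end{rmk}

\begin{rmk}
The same proof works in any connected noncompact semisimple Lie group
with finite center, $K$ being a maximal compact subgroup. In proposition
\ref{inv} use the Cartan decomposition $g_n=r_n\exp(H_n)r_n'$. Along a
subsequence some restricted root $\alpha$ has
$s_n=e^{-\alpha(H_n)}\to0$. Put $N_t=\exp(tY)$, with $Y\ne0$ in the root
space of $\alpha$, and $D_s=\exp(-(\log s)H_0)$, with $\alpha(H_0)=1$.
Then $N_t\exp(H_n)=\exp(H_n)N_{s_nt}$, the relation \eqref{rel} holds,
and $N_t\to\infty$ as $t\to\infty$. Nothing else about these matrices was
used.
\end{rmk}

\begin{rmk}\label{metric}
The metric is not specified in \cite{FG}. The proof there uses a function
in $LUC(G)$ which is $1$ on $L_{\ep/2}$ and $0$ off $L_\ep$, and this
corresponds to our convention. For a left invariant metric the statement
holds for every unbounded set $L$, and a set with $\rho(L)>0$ is
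unbounded by theorem \ref{main}. Indeed, fix $\tau>0$ so small that all
$K$-conjugates of $N_\tau,\dots,N_{k\tau}$ are within $\ep$ of $e$. Take
$a_0=rD_sr'\in L$ with $r,r'\in K$ and $s$ small, and put
$h=rN_{\tau/s}r^{-1}$. Then $a_0,h\notin Q$, and
$h^ja_0=a_0(r')^{-1}N_{j\tau}r'$ is within $\ep$ of $a_0$.
\end{rmk}

\end{document}
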